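# Subcritical Hopf bifurcation and global spiking in an exact antiferromagnetic normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiferromagnetic spin-Hall oscillators are candidates for ultrafast spiking neurons. Their dynamics was recently reduced to a local FitzHugh–Nagumo form by a truncated expansion for one polarization direction. Here we derive a normal form without truncation, valid for any damping, biaxial anisotropy and polarization direction. It gives the Hopf condition in closed form, together with an exact Lyapunov identity. We prove that the Hopf bifurcation is never supercritical, and we calculate the amplitude of the unstable cycle. In a biaxial magnet its exponent is 1/2 for tilted polarization and 1/4 for polarization along a principal axis. For strong damping, strong current or sufficiently weak damping, we prove that above threshold almost every initial state converges to a single spiking cycle. We also show that the equations behind the FitzHugh–Nagumo reduction have no limit cycle.

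## I. Introduction

A neuromorphic element should rest below a threshold and fire reproducibly above it. Antiferromagnets (AFMs) are attractive for this purpose because spin torque can rotate the Néel vector on picosecond time scales, and the rotation emits pulses of spin current [1–4]. To design such an element one needs to know where the threshold lies, what happens there, and whether the firing state depends on the initial condition.

Several parts of this picture are known. Gomonay and Loktev [1] described the current-driven rotation. Cheng, Xiao and Brataas [2] calculated the linear threshold for polarization along the easy axis. They found numerically that, without feedback, no precession at an intermediate cone angle survives. Micromagnetic simulations show a hysteretic onset [5]. Planar rotation obeys a pendulum equation [3,4]. Parthasarathy et al. [6] extended it to arbitrary polarization, estimated its stability approximately, and reported chaos in a narrow window below their threshold. Most recently, Maroulakos et al. [7] expanded an overdamped model with easy-axis polarization into a local FitzHugh–Nagumo (FHN) form and derived a Hopf condition from it. That reduction is used again in Ref. [8]. To our knowledge, neither the character of the Hopf bifurcation for general polarization nor the fate of general initial states has been established.

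In this work we start from the Lagrangian of Ref. [7] and keep every term, including inertia. We replace the truncated normal form by an exact one, determine the Hopf bifurcation for every polarization direction, and prove global convergence to spiking in three regimes.

## II. Model

The unit Néel vector $\mathbf I$ has the dimensionless Lagrange and Rayleigh functions [7]

$$\mathcal L=\tfrac12\dot{\mathbf I}^2-\tfrac12\mathbf I\cdot K\mathbf I,\qquad \mathcal R=\tfrac\alpha2\dot{\mathbf I}^2+\tau\,\mathbf p\cdot(\mathbf I\times\dot{\mathbf I}).\tag{1}$$

Here $\alpha>0$ is the damping, $\tau>0$ the spin torque, and $\mathbf p$ an arbitrary unit polarization vector. The anisotropy is $K=\mathrm{diag}(B,A,0)$, with $B=\omega_0^2>0$, $C=\omega_{\rm ip}^2\ge0$ and $A=B+C$. The equation of motion is

$$\ddot{\mathbf I}+\alpha\dot{\mathbf I}+M\mathbf I=\Lambda\mathbf I,\qquad M\mathbf I=K\mathbf I+\tau\,\mathbf p\times\mathbf I,\qquad \Lambda=\mathbf I\cdot K\mathbf I-|\dot{\mathbf I}|^2.\tag{2}$$

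The quantity $E=|\dot{\mathbf I}|^2+\mathbf I\cdot K\mathbf I$ obeys $\dot E\le2|\dot{\mathbf I}|(\tau-\alpha|\dot{\mathbf I}|)$. It therefore decreases whenever it exceeds $\tau^2/\alpha^2+A$, and

$$\limsup_{t\to\infty}|\dot{\mathbf I}|^2\le V^2\equiv\tau^2/\alpha^2+A.\tag{3}$$

The rest states are the real unit eigenvectors of $M$, whose eigenvalues solve

$$\lambda(\lambda-A)(\lambda-B)+\tau^2(\lambda-\kappa)=0,\qquad \kappa=\mathbf p\cdot K\mathbf p.\tag{4}$$

If the eigenvalues are real and the smallest is simple, its eigenvector is a stable rest state. We therefore consider the case of one real eigenvalue, $M\mathbf e=\lambda\mathbf e$ with $|\mathbf e|=1$, and a complex pair $\lambda+\mu$, $\lambda+\bar\mu$. We write $\mu=a-ib$ with $b>0$. Then $\lambda=\mathbf e\cdot K\mathbf e\in[0,A]$, and Vieta's formulas give

$$a=\frac{A+B-3\lambda}{2},\qquad b^2=\tau^2-\tau_*^2+\frac{a^2}{3},\qquad \tau_*^2=\frac{A^2-AB+B^2}{3}.\tag{5}$$

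In particular $|a|\le A$ and $\tau^2\le b^2+A^2/3$. We also define

$$\omega=b/\alpha,\qquad \Delta=\omega^2-a,\qquad a_+=\max(a,0).\tag{6}$$

## III. Solution of the overdamped problem

We first explain why a new reduction is needed. Reference [7] works with $\alpha\dot{\mathbf I}=\mathbf I\times M\mathbf I$. This is the tangential force of Eq. (2) rotated by $\pi/2$, a choice made explicit in Ref. [8]. For easy-axis polarization, in terms of $I_z$ and the azimuth $\psi$, it reads

$$\alpha\dot\psi=I_z(B+C\sin^2\psi),\qquad \alpha\dot I_z=(1-I_z^2)\left(\tfrac C2\sin2\psi+\tau p_z\right).\tag{7}$$

Divide both right-hand sides by $F=(1-I_z^2)(B+C\sin^2\psi)$. The first then depends only on $I_z$ and the second only on $\psi$. Hence the flow preserves the measure $d\psi\,dI_z/F$ away from the poles, which are rest states. The return map of any periodic orbit preserves orientation and a smooth measure on a transversal, so it is the identity.

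Thus **Eq. (7) has no limit cycle for any parameters**, and the FHN limit cycle of Ref. [7] is produced by the truncation. Indeed, with the coefficients of Case 2 in Table II of that work, one of its two Hopf points corresponds to $I_x\approx1.57$, outside the sphere.

The overdamped limit of Eq. (2) itself is $\alpha\dot{\mathbf I}=-M\mathbf I+(\mathbf I\cdot K\mathbf I)\mathbf I$. This is Jeffery's equation [9], solved by normalizing $e^{-Mt/\alpha}\mathbf I(0)$. The rest state loses stability at $a=0$, where all other orbits are closed. The character of the bifurcation is therefore decided by inertia, which we retain from now on.

## IV. Exact neuromorphic map

In this section we reduce Eq. (2) to an exact normal form and derive a Lyapunov identity. Let $M\mathbf v=(\lambda+\mu)\mathbf v$ with $|\mathbf v|^2=2$, and write

$$\mathbf I=\zeta\,\mathbf e+\mathrm{Re}(q\mathbf v),\tag{8}$$

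where $\zeta$ is real and $q$ is complex. Equation (2) splits into two linear equations with a common coefficient, as in the classical Neumann problem [10]:

$$\ddot\zeta+\alpha\dot\zeta+(\lambda-\Lambda)\zeta=0,\qquad \ddot q+\alpha\dot q+(\lambda+\mu-\Lambda)q=0.\tag{9}$$

We call the great circle $\zeta=0$ the equator. Away from it, the central projection $w=q/\zeta$, a device going back to Appell [11], eliminates $\Lambda$:

$$\ddot w+\Big(\alpha-\frac{\dot N}{N}\Big)\dot w+\mu w=0,\qquad N=\zeta^{-2}=|\mathbf e+\mathrm{Re}(w\mathbf v)|^2.\tag{10}$$

This is the exact normal form. The whole nonlinearity is a modulation of the damping by a total time derivative.

**Direction of rotation.** The quantity $\ell=\mathrm{Im}(\bar q\dot q)$ obeys

$$\dot\ell+\alpha\ell=b|q|^2.\tag{11}$$

Once $\ell$ is positive, it stays positive. If it never becomes positive, then $\int_0^\infty e^{\alpha t}|q|^2dt<\infty$. Since all derivatives are bounded, the trajectory then tends to rest at $\pm\mathbf e$. For all other trajectories we may assume $\ell>0$.

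The coordinate $q$ is a linear function of $\mathbf I$ that vanishes on $\mathbf e$. Therefore $\ell=c_0\,\mathbf e\cdot(\mathbf I\times\dot{\mathbf I})$, and we choose the sign of $\mathbf e$ so that $c_0>0$.

**The spiking cycle.** Let $\mathbf n$ be the unit normal of the equator with $\mathbf e\cdot\mathbf n>0$, so that $M^T\mathbf n=\lambda\mathbf n$. The cylinder $\zeta=\dot\zeta=0$ is invariant. On it the azimuth $\varphi$ about $\mathbf n$, with a suitable origin, obeys the pendulum equation of Ref. [6]:

$$\ddot\varphi+\alpha\dot\varphi=\tau_n+\delta\sin2\varphi.\tag{12}$$

Here $\tau_n=-\tau\,\mathbf p\cdot\mathbf n$, and $2\delta\le A$ is the variation of $\mathbf I\cdot K\mathbf I$ along the equator. One has $b^2=\tau_n^2-\delta^2$. By Eq. (11), the right-hand side of Eq. (12) is a positive multiple of $|q|^2$, so $\tau_n>\delta$.

For $\tau_n>\delta$ it is classical [12] that Eq. (12) has a unique periodic orbit on the cylinder, which is exponentially stable and attracts every solution of Eq. (12). We denote this rotation by $\Gamma$ and its mean angular frequency by $\Omega$. For $\delta>0$ the pumped spin current, proportional to $\mathbf I\times\dot{\mathbf I}=\dot\varphi\,\mathbf n$, pulses with period $\pi/\Omega$.

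**Lyapunov identity.** We introduce $q=re^{i\theta}$, $y=\dot\theta=\ell/r^2>0$ and $u=\zeta/r$. Equations (9) give

$$\dot y=b-(\alpha+2\dot r/r)y,\qquad \ddot u+(\alpha+2\dot r/r)\dot u+(y^2-a)u=0.$$

With a prime denoting $d/d\theta$, these combine into

$$y^2(u''+u)+bu'-au=0.\tag{13}$$

Unlike Eq. (10), this form remains regular on the equator. If $\zeta\not\equiv0$, we can use Prüfer variables $u=R\cos\beta$, $u'=-R\sin\beta$, with $R>0$ and $\beta$ continuous. Setting $S=a\cos\beta+b\sin\beta$, we find

$$\frac{\dot R}{R}=-\frac{S\sin\beta}{y},\qquad \dot\beta=y-\frac{S\cos\beta}{y},\qquad \frac{\dot\ell}{\ell}=\frac by-\alpha.\tag{14}$$

The zeros of $\zeta$ are the times at which $\cos\beta=0$, and there $\dot\beta>0$. If $Z(t)$ counts these crossings of the equator, then $\beta(t)-\pi Z(t)$ is bounded.

For any real constant $G$, define

$$\Psi=-\ln R+h\beta+c\ln\ell,\qquad h=\frac{2G-a}{b},\qquad c=\frac{G^2}{b^2}+\frac{h\omega^2}{b}.\tag{15}$$

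Equations (14) give $\dot\Psi=hy-c\alpha+[S(S-2G\cos\beta)/b+cb]/y$. Completing the squares, we obtain

$$\dot\Psi=h\omega-\frac{G^2}{b\omega}+h\frac{(y-\omega)^2}{y}+\frac{(S-G\cos\beta)^2+G^2\sin^2\beta}{by}.\tag{16}$$

For the particular choice $G=\omega^2$, the first two terms add up to $\Delta/\alpha$.

## V. Hopf bifurcation

In this section we prove that the Hopf bifurcation is never supercritical and calculate the amplitude of the bifurcating cycle.

Linearizing Eq. (10) at $w=0$ gives the exponents $-\alpha/2\pm\sqrt{\alpha^2/4-\mu}$ and their conjugates. The larger real part has the sign of $b^2-\alpha^2a$, and hence of $\Delta$. The rest states $\pm\mathbf e$ are thus stable for $\Delta<0$. For $\Delta>0$ they are saddles with two-dimensional stable manifolds. At $\Delta=0$ the critical exponents are $\pm i\omega$.

By Eqs. (4) and (5), the Hopf curve in the $(\kappa,\tau)$ plane is

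$$\tau_H^2=\tau_*^2+\alpha^2a-\frac{a^2}{3},\qquad \kappa=\lambda+\frac{\lambda(A-\lambda)(B-\lambda)}{\tau_H^2}.\tag{17}$$

It is parametrized by $a=\omega^2\in(0,(A+B)/2]$, with $\lambda=(A+B-2a)/3$. The polarization enters only through $\kappa$. For the easy axis, $\lambda=0$, and we recover the threshold of Ref. [2]: $\tau_H^2=C^2/4+\alpha^2(A+B)/2$.

Consider a nonconstant periodic orbit that does not meet the equator. On it $\ell>0$ and $\Psi$ is periodic. Averaging Eq. (16) over time with $G=\omega^2$ gives

$$-\frac{\Delta}{\alpha}=\left\langle\frac{\omega^2+\Delta}{b}\,\frac{(y-\omega)^2}{y}+\frac{(b\sin\beta-\Delta\cos\beta)^2+\omega^4\sin^2\beta}{by}\right\rangle.\tag{18}$$

For $\Delta>0$ the two sides have opposite signs. Hence **no such orbit, of any amplitude, exists above threshold**.

For a periodic orbit, Eq. (10) makes $-\mu$ an eigenvalue of a diffusion generator on a ring. The inequality $\Delta\le0$ is then a spectral bound of the kind conjectured by Uhl and Seifert [13] and proved in Ref. [14]. What we use below is the exact remainder in Eq. (18) and the pointwise identity (16), which also covers aperiodic motion and crossings of the equator.

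We now vary $\tau$ through a Hopf point with $d\Delta/d\tau\ne0$. Hopf's theorem [15] gives a smooth branch of cycles $w=\varepsilon e^{i\omega_\varepsilon t}+O(\varepsilon^2)$, with $\omega_\varepsilon-\omega$ and $\Delta$ both $O(\varepsilon^2)$.

Write $\dot w/w=i\omega+\sigma$ with $\sigma=x+i\eta=O(\varepsilon)$, so that $y=\omega+\eta$ and $\tan\beta=x/y$. With $\gamma=\dot N/N$, Eqs. (10) and (18) become

$$\dot\sigma+(\alpha+2i\omega)\sigma=i\omega\gamma+\Delta+\gamma\sigma-\sigma^2,\tag{19}$$

$$-\Delta=\big\langle\eta^2+(1+\alpha^2/\omega^2)x^2\big\rangle\,[1+O(\varepsilon)].\tag{20}$$

The operator on the left of Eq. (19) has a bounded inverse on periodic functions, and $\Delta$ is quadratic in $\sigma$ by Eq. (20). To leading order, $\sigma$ is therefore the linear response to $\gamma$. We have

$$N=1+2\,\mathrm{Re}(w\,\mathbf e\cdot\mathbf v)+|w|^2+\tfrac12\mathrm{Re}(w^2\,\mathbf v\cdot\mathbf v),$$

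so $\gamma=\gamma_je^{ij\omega_\varepsilon t}+\text{c.c.}+O(\varepsilon^{j+1})$, where $\gamma_j=ij\omega N_j$. There are two cases:

- If $\mathbf e\cdot\mathbf v\ne0$, then $j=1$ and $N_1=\varepsilon\,\mathbf e\cdot\mathbf v$.
- If $\mathbf e\cdot\mathbf v=0$, then $j=2$ and $N_2=\varepsilon^2\,\mathbf v\cdot\mathbf v/4$.

The second case means that $\mathbf e$ is an eigenvector of both $M$ and $M^T$. This happens exactly when $\mathbf p$ is a principal axis of $K$, and it then holds for every $\tau$.

The real and imaginary parts of Eq. (19) give the Fourier amplitudes

$$x_j=\frac{2\omega^2\gamma_j}{D_j},\qquad \eta_j=\frac{\omega(\alpha+ij\omega)\gamma_j}{D_j},\qquad D_j=(\alpha+ij\omega)^2+4\omega^2.$$

Substituting into Eq. (20), we obtain

$$-\Delta=\frac{10\,\omega^4\,|\mathbf e\cdot\mathbf v|^2}{\alpha^2+9\omega^2}\,\varepsilon^2+O(\varepsilon^3)\qquad\text{(tilted polarization)},\tag{21}$$

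$$-\Delta=\frac{\omega^4(5\alpha^2+8\omega^2)\,|\mathbf v\cdot\mathbf v|^2}{2\alpha^2(\alpha^2+16\omega^2)}\,\varepsilon^4+O(\varepsilon^5)\qquad\text{(principal axis)}.\tag{22}$$

The cycles lie on the side where the rest state is stable, so they are unstable by the principle of exchange of stability [15]. Along a principal axis the first Lyapunov coefficient vanishes identically, and the amplitude scales as $|\Delta|^{1/4}$.

Both coefficients vanish only if $\mathbf p$ is a principal axis and $\mathbf v\cdot\mathbf v=0$, that is, if $K$ is uniaxial about $\mathbf p$. In that case $w=\varepsilon e^{i\omega t}$ solves Eq. (10) at $\Delta=0$ for every $\varepsilon$.

## VI. Global spiking

In this section we prove the main result. **Let $\Delta>0$, and assume one of the following:**

- **(a)** $\alpha^2\ge13A$;
- **(b)** $\tau\ge7A$;
- **(c)** $\alpha<\alpha_0(M)$, where $\alpha_0(M)>0$ is a constant depending only on $M$.

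**Then $\Gamma$ is asymptotically stable and attracts every trajectory outside the two-dimensional stable manifolds of $\pm\mathbf e$.** The polarization direction is arbitrary. The condition on $\Delta$ is sharp, since a stable rest state exists for $\Delta<0$.

**A criterion for all parameters.** Take a trajectory with $\ell>0$ and $\zeta\not\equiv0$. Define its crossing frequency by $\Omega_\zeta=\limsup_{t\to\infty}\pi Z(t)/t$. We claim that it converges to $\Gamma$ whenever

$$\Omega_\zeta<\omega-a_+/\omega.\tag{23}$$

The right-hand side is positive precisely when $\Delta>0$.

To prove this, choose $\Omega_1$ strictly between the two sides and set $G=\omega(\omega-\Omega_1)$. Then $G>a_+$, so $h$ and $c$ are positive. We drop the nonnegative terms in Eq. (16) and integrate. Since $\ell$ is bounded above and $\beta\le\Omega_1t+\text{const}$,

$$\ln R\le\text{const}-\Big[h(\omega-\Omega_1)-\frac{G^2}{b\omega}\Big]t=\text{const}-\frac{G(G-a)}{b\omega}\,t.\tag{24}$$

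Hence $|\zeta|\le rR$ tends to zero exponentially, and $\dot\zeta\to0$ because $\ddot\zeta$ is bounded. The limit set is a compact invariant set of Eq. (12), and the only such set is $\Gamma$.

A trajectory that stays in one hemisphere has $\Omega_\zeta=0$. Above threshold, quasiperiodic and chaotic cone precession are therefore excluded as well, at any damping.

**Regime (a).** The function $e^{\alpha t/2}\zeta$ solves an undamped oscillator equation whose coefficient is $\lambda-\Lambda-\alpha^2/4\le\lambda+|\dot{\mathbf I}|^2-\alpha^2/4$. Sturm's comparison theorem gives

$$\Omega_\zeta^2\le\max\Big(0,\ \lambda+\limsup|\dot{\mathbf I}|^2-\frac{\alpha^2}{4}\Big).\tag{25}$$

Equation (5) implies $\lambda+2a_+\le2A$ and $V^2\le\omega^2+A+A^2/(3\alpha^2)$. For $\alpha^2\ge13A$ we obtain

$$\lambda+V^2-\frac{\alpha^2}{4}\le\omega^2-2a_++\Big(3+\frac1{39}-\frac{13}4\Big)A<\Big(\omega-\frac{a_+}{\omega}\Big)^2.$$

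Thus Eq. (23) holds, however large the current. Regimes (b) and (c) are treated in Appendices A and B.

**Stability of the cycle.** Perturbations of $\Gamma$ inside the cylinder decay, up to a phase shift. Transverse perturbations obey the first of Eqs. (9), with $\Lambda$ evaluated on $\Gamma$. Equations (13)–(16) apply to this linear problem, because they were derived from Eqs. (9) alone. In regimes (a) and (b) the same estimates give exponential decay of every transverse perturbation. Stability in regime (c) is shown in Appendix B.

For $a\ge0$ and $\Delta>0$, stability holds without any further assumption. Over the period $T=\pi/\Omega$ the angle $\theta$ advances by $\pi$, and the two Floquet multipliers have product $e^{-\alpha T}$. A multiplier with $|\rho|\ge1$ would therefore be real. Let its real Floquet solution have $k$ zeros per period. Then $R$ is multiplied by $|\rho|$, and $\beta$ advances by $k\pi$.

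If $k=0$, Eq. (16) with $G=\omega^2$ gives

$$-\ln|\rho|\ge\frac{T\Delta}{\alpha}+h\int_0^T\frac{(y-\omega)^2}{y}\,dt>0.\tag{26}$$

If $k\ge1$, we integrate $b\dot R/R+a\dot\beta=ay-S^2/y$, which follows from Eq. (14), and find

$$b\ln|\rho|=-a(k-1)\pi-\int_0^T\frac{S^2}{y}\,dt<0.\tag{27}$$

Both cases contradict $|\rho|\ge1$.

The argument also works at $\Delta=0$ if $\delta>0$. Indeed, $y\equiv\omega$ would force $r$ to be constant, and hence $\delta=0$. By continuity, $\Gamma$ remains stable slightly below every Hopf point with $\delta>0$. There it coexists with the stable rest state, so the onset of spiking is hysteretic.

## VII. Results and discussion

The firing rate $\Omega/\pi$ has explicit bounds. On $\Gamma$, Eq. (14) gives $\langle1/y\rangle=1/\omega$, and Eq. (12) gives $\alpha\langle\dot\varphi^2\rangle=\tau_n\Omega$. Jensen's inequality then yields

$$\frac{\sqrt{\tau_n^2-\delta^2}}{\alpha}\le\Omega\le\frac{\tau_n}{\alpha}.\tag{28}$$

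At a Hopf point, firing therefore starts at a finite rate, as in a class-II neuron.

For easy-axis polarization, $a=(A+B)/2>0$ and $\Delta=(\tau^2-\tau_H^2)/\alpha^2$. The spiking cycle is thus stable for all $\tau>\tau_H$ at any damping. At threshold $\omega^2=(A+B)/2$ and $|\mathbf v\cdot\mathbf v|=C/\tau_H$, so Eq. (22) becomes

$$\tau_H^2-\tau^2=\frac{\omega^4C^2(5\alpha^2+8\omega^2)}{2\tau_H^2(\alpha^2+16\omega^2)}\,\varepsilon^4+O(\varepsilon^5).\tag{29}$$

To leading order, $\varepsilon$ is the root-mean-square cone angle of the unstable precession.

For the values $\alpha=\omega_0=\omega_{\rm ip}=0.1$ of Ref. [7], these formulas give $\tau_H\approx0.0132$ and $0.122<\Omega<0.133$ at onset. The torques tabulated in that work satisfy $\tau p_z\le0.0018$, where the easy axis of Eq. (2) is stable.

Global attraction remains unproved in the intermediate region $\alpha_0(M)\le\alpha<\sqrt{13A}$, $\tau<7A$, and our value of $\alpha_0$ is not explicit. In particular, for the parameters just quoted we have proved local stability for all $\tau\ge\tau_H$, but global attraction only for $\tau\ge0.14$. In the intermediate region, any trajectory that converges neither to rest nor to $\Gamma$ must cross the equator with frequency at least $\omega-a_+/\omega$.

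## VIII. Conclusions

We have obtained an exact normal form for the Néel-vector dynamics of a biaxial spin-Hall oscillator with arbitrary polarization. It gives the Hopf threshold and the amplitude of the unstable cycle in terms of material parameters, and it rules out cone precession above threshold. In three regimes we have proved that almost every initial state converges to the same spiking cycle. In those regimes the pendulum description of AFM neurons captures the long-time behavior of the full dynamics on the sphere. The intermediate region and the effect of thermal noise are left for future work.

## Appendix A: Strong current

Let $\tau\ge7A$. By regime (a) we may assume $\alpha^2<13A$. We show that each crossing of the equator increases $\Psi$ by more than the amount $h\pi$ absorbed by $h\beta$.

Equation (5) gives $b^2>48A^2$, and hence $A/\omega^2<13/48$. It follows that $V^2/\omega^2<1.28$ and $|\mu|/\omega^2<1.9$. At late times, therefore,

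$$|\dot{\mathbf I}|^2+|\mu|<3.2\,\omega^2.\tag{A1}$$

Choose $G$ so that $h=A^2/(b\omega^2)$, and put $\tilde\Psi=\Psi+b^{-2}(a-G)^2\ln\ell$. We use

$$(S-G\cos\beta)^2\ge\tfrac12b^2\sin^2\beta-(a-G)^2,\qquad G^2+(a-G)^2=\tfrac12(a^2+b^2h^2)<0.54A^2.$$

Equations (14) and (16) then give

$$\frac{d\tilde\Psi}{dt}\ge\frac25h\omega+\frac b2\,\frac{\sin^2\beta}{y}.\tag{A2}$$

Let $r_+$ be the maximum of $|q|$ on the sphere and $r_-$ its minimum on the equator. For $P=r\sin\beta$, Eq. (14) gives $|\dot P|\le|\dot q|+r|\mu|/y$. Since $r^2y=\ell\le r|\dot q|$ and $|\dot q|\le r_+|\dot{\mathbf I}|$,

$$P^2|\dot P|\le r_+^3\big(|\dot{\mathbf I}|^2+|\mu|\big)\frac{\sin^2\beta}{y}.\tag{A3}$$

At consecutive crossings, $P$ has opposite signs and $|P|\ge r_-$. The integral of the left-hand side between them is thus at least $2r_-^3/3$.

It remains to bound $r_-/r_+$. On the equator, $|q|^2$ is proportional to $\tau_n+\delta\sin2\varphi$. The projection along $\mathbf e$ onto the equatorial plane has norm $1/(\mathbf e\cdot\mathbf n)$. Hence

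$$\frac{r_-}{r_+}\ge(\mathbf e\cdot\mathbf n)\sqrt{\frac{\tau_n-\delta}{\tau_n+\delta}}.$$

Since $\lambda=\mathbf e\cdot K\mathbf e$, we have $\tau|\mathbf p\times\mathbf e|=|(K-\lambda)\mathbf e|\le A/2$, and the same holds for $\mathbf n$. Both vectors lie within the angle $\arcsin(1/14)$ of the axis of $\mathbf p$, so $\mathbf e\cdot\mathbf n>0.98$. With $\tau_n\ge b>6.9A$ and $\delta\le A/2$, we get $r_-/r_+>0.9$.

Between consecutive late crossings, the last term of Eq. (A2) therefore contributes at least

$$\frac{0.9^3\,b}{3\times3.2\,\omega^2}>\frac{0.9^3\times48}{9.6}\,h>3.6\,h>\pi h.$$

Integration gives $\tilde\Psi\ge\frac25h\omega t+\pi hZ(t)-\text{const}$. The coefficient of $\ln\ell$ in $\tilde\Psi$ is positive, $\ell$ is bounded above, and $\beta-\pi Z$ is bounded. Hence $\ln R\le\text{const}-\frac25h\omega t$, and convergence to $\Gamma$ follows as in Sec. VI.

## Appendix B: Weak damping

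Fix $M$ and let $\alpha\to0$, so that $\omega\to\infty$. With $\mathbf m=\alpha\,\mathbf I\times\dot{\mathbf I}$ and the slow time $s=\alpha t$, Eq. (2) reads

$$\frac{d\mathbf I}{ds}=\frac{\mathbf m\times\mathbf I}{\alpha^2},\qquad \frac{d\mathbf m}{ds}=-\mathbf m-\mathbf I\times M\mathbf I.\tag{B1}$$

For $\mathbf m\ne0$ this system has a single fast phase. We use two standard facts about averaging on compact sets where the fast frequency does not vanish [16]:

1. The averaged system approximates $\mathbf m$ with error $O(\alpha^2)$ on bounded intervals of $s$.
2. A linearly stable equilibrium of the averaged system has a neighborhood, independent of small $\alpha$, from which all solutions converge to one asymptotically stable periodic orbit.

Write $\mathbf m=m\boldsymbol\nu$ with $|\boldsymbol\nu|=1$. On the circle normal to $\boldsymbol\nu$, the mean of $\mathbf I\times M\mathbf I$ is $\tau\mathbf p-\frac12\boldsymbol\nu\times M\boldsymbol\nu$. The averaged system is

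$$\frac{dm}{ds}=-m-\tau\,\mathbf p\cdot\boldsymbol\nu,\qquad \frac{d\boldsymbol\nu}{ds}=\frac{\boldsymbol\nu\times M^T\boldsymbol\nu}{2m}.\tag{B2}$$

The rotated vector field of Ref. [7] thus reappears, with the torque reversed, as the weak-damping equation for the normal to the orbit.

Consider initial data in the compact set

$$\mathcal K=\{\mathbf e\cdot\mathbf m\ge0,\ m_1\le m\le2\tau+A\},\qquad m_1=\min(b/2,\ \tau_n-\delta).$$

The average of Eq. (11) is $c_0(d/ds+1)\,\mathbf e\cdot\mathbf m=b\langle|q|^2\rangle$. The mean of $|q|^2$ has a positive lower bound over all great circles, because $q$ vanishes only at $\pm\mathbf e$. Consequently $m$ stays bounded away from zero, and Eq. (B2) shows that it is bounded above.

Using $M^T\mathbf n=\lambda\mathbf n$, we also find

$$\frac{d}{ds}(\mathbf n\cdot\boldsymbol\nu)=\frac{\mathbf n\cdot(\boldsymbol\nu_\perp\times M^T\boldsymbol\nu_\perp)}{2m}\ge\frac{\tau_n-\delta}{2m}\,\big[1-(\mathbf n\cdot\boldsymbol\nu)^2\big],\tag{B3}$$

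where $\boldsymbol\nu_\perp$ is the part of $\boldsymbol\nu$ normal to $\mathbf n$. The direction $-\mathbf n$ is excluded from $\mathcal K$. All averaged solutions from $\mathcal K$ therefore converge, uniformly and exponentially, to the linearly stable equilibrium $\mathbf m=\tau_n\mathbf n$.

By the two averaging facts, for small $\alpha$ all exact solutions with $\mathbf m\in\mathcal K$ converge to one asymptotically stable periodic orbit. On $\Gamma$, Eq. (12) gives $\tau_n-\delta\le\alpha\dot\varphi\le\tau_n+\delta$. So $\Gamma$ lies in $\mathcal K$ and must be that orbit.

Finally, suppose that a trajectory with $\ell>0$ never enters $\mathcal K$. By Eq. (3), it eventually has $m<m_1$, and thus $|\dot{\mathbf I}|<\omega/2$. Equation (25) gives $\Omega_\zeta^2\le\omega^2/4+A$. For small $\alpha$ this implies Eq. (23), so this trajectory also converges to $\Gamma$. Every smallness condition on $\alpha$ used here depends only on $M$, which proves regime (c).
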